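# A short proof of $L^2$ solvability for parabolic equations with Hölder coefficients on Lipschitz cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Rodríguez-López and Staubach solved the $L^2$ Dirichlet, Neumann and regularity problems for $\partial_t-\operatorname{div}A(X)\nabla$ on bounded Lipschitz cylinders, for real symmetric Hölder continuous $A$. We give a short proof of the full theorem, including the layer potential representations, all nontangential maximal estimates, and uniqueness. On a finite time interval only large values of the Laplace variable matter. There the roughness of $A$ is a small perturbation, and one Rellich identity gives all the lower bounds.

## 1. The theorem

Let $n\ge3$, let $\Omega=\Omega^+\subset\mathbb R^n$ be a bounded Lipschitz domain with outer normal $\nu$, and put
$$\Omega^-=\mathbb R^n\setminus\overline\Omega,\qquad \delta(X)=\operatorname{dist}(X,\partial\Omega),\qquad \Sigma_T=\partial\Omega\times(0,T).$$
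Let $A$ be a real symmetric matrix function on $\mathbb R^n$ with
$$\mu I\le A\le\mu^{-1}I,\qquad |A(X)-A(Y)|\le\kappa|X-Y|^\alpha. \tag{1}$$
Since $A$ is bounded, we may assume $0<\alpha<1$. Put $L=-\operatorname{div}A\nabla$, $\partial_\nu=A\nu\cdot\nabla$ and $m=A\nu\cdot\nu$.

For $P\in\partial\Omega$ let $\gamma_\pm(P)=\{X\in\Omega^\pm:|X-P|<(1+a)\delta(X)\}$. As usual, $a$ is so large that these cones contain short vertical segments in the coordinate cylinders of $\Omega$. Put
$$N^\pm u(P,t)=\sup_{X\in\gamma_\pm(P)}|u(X,t)|,\qquad Nu=\max(N^+u,N^-u),$$
and let $u^\pm(P,t)$ be the limit of $u(X,t)$ as $X\to P$ in $\gamma_\pm(P)$. Boundary identities are meant almost everywhere.

Let $I_{1/2}v(t)=\pi^{-1/2}\int_0^t(t-s)^{-1/2}v(s)\,ds$ and $D_t^{1/2}=\partial_tI_{1/2}$. The space $H^{1,1/2}(\Sigma_T)$ is the closure of the restrictions of $C_c^\infty(\mathbb R^{n+1})$ functions vanishing for $t<0$, in the norm
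$$\|v\|_{1,1/2}^2=\int_{\Sigma_T}|v|^2+|\nabla_{\tan}v|^2+|D_t^{1/2}v|^2 .$$

Let $\Gamma(X,Y,t)$ be the kernel of $e^{-tL}$, extended by zero for $t\le0$. The layer potentials are
$$\mathcal Sf(X,t)=\int_0^t\!\!\int_{\partial\Omega}\Gamma(X,Q,t-s)f(Q,s)\,dQ\,ds,$$
$$\mathcal Df(X,t)=\int_0^t\!\!\int_{\partial\Omega}\partial_{\nu(Q)}\Gamma(X,Q,t-s)f(Q,s)\,dQ\,ds.$$
Let $\mathcal S_bf$ be the restriction of $\mathcal Sf$ to the lateral boundary. Let $\mathcal K$ and $\mathcal K^*$ be the boundary operators with kernels $\partial_{\nu(Q)}\Gamma(P,Q,t-s)$ and $\partial_{\nu(P)}\Gamma(P,Q,t-s)$, defined as limits of the integrals over $t-s>\varepsilon^2$.

By a *solution* we mean a weak solution of $\partial_tu+Lu=0$ in $\Omega\times(0,T)$ with zero initial value. That is, its extension by zero is a local weak solution in $\Omega\times(-\infty,T)$.

**Theorem.** *Let $0<T<\infty$. The operators $\pm\frac12+\mathcal K$ and $\pm\frac12+\mathcal K^*$ are invertible on $L^2(\Sigma_T)$, and $\mathcal S_b:L^2(\Sigma_T)\to H^{1,1/2}(\Sigma_T)$ is an isomorphism. Moreover, with unlabelled norms in $L^2(\Sigma_T)$:*

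**(D)** *For $f\in L^2$, the function $u=\mathcal D(-\frac12+\mathcal K)^{-1}f$ is the unique solution with $N^+u\in L^2$ and $u^+=f$. It satisfies $\|Nu\|\lesssim\|f\|$.*

**(N)** *For $f\in L^2$, the function $u=\mathcal S(\frac12+\mathcal K^*)^{-1}f$ is the unique solution with $N^+u,N^+\nabla u\in L^2$ and $(\partial_\nu u)^+=f$. It satisfies*
$$\|Nu\|+\|N\nabla u\|+\|ND_t^{1/2}u\|\lesssim\|f\|.$$

**(R)** *For $f\in H^{1,1/2}$, the function $u=\mathcal S\mathcal S_b^{-1}f$ is the unique solution with $N^+u\in L^2$ and $u^+=f$. It satisfies*
$$\|Nu\|+\|N\nabla u\|+\|ND_t^{1/2}u\|\lesssim\|f\|_{1,1/2}.$$

Implicit constants depend on $n,\mu,\kappa,\alpha,a,\Omega$, and also on $T$ for estimates on $\Sigma_T$.

### Previous work

The theorem is due to Castro, Rodríguez-López and Staubach [CRS, §§7–8]. They also assume $\int f=0$ in (N), which is unnecessary. They write the conormal with the inner normal, but the signs in their jump relations and solution formulas are those of the outer normal used here.

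Earlier, the heat equation was treated on $C^1$ cylinders by Fabes and Rivière [FR], and on Lipschitz cylinders by Fabes and Salsa [FS] and Brown [B1, B2]. Mitrea [M] treated smooth variable coefficients. The elliptic theorem is due to Verchota [V] for the Laplacian, and to Mitrea–Taylor [MT] and Kenig–Shen [KS] for Hölder coefficients.

Later work allows rougher coefficients under other restrictions. For example, [AEN] assumes independence of the transversal variable, and the Neumann theorem of [DLP] assumes a small Lipschitz constant. I know of no other proof of the theorem above.

### What is new

The contribution is a simpler proof. The 55-page argument of [CRS] is shortened in four ways.

1. In [CRS], the Fourier transform in time gives bounds that degenerate at low frequency, and Rellich estimates are transferred through three auxiliary matrices. We work on a half-plane $\operatorname{Re}\lambda>\sigma$ with $\sigma$ large. There the boundary operators depend only on $A|_{\partial\Omega}$, up to a small norm error, so the transference scheme disappears.
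2. One Rellich identity serves all three problems. The second, time-domain, family of Rellich estimates in [CRS], with derivatives of orders $1/4$ and $3/4$, is not needed.
3. Surjectivity needs neither Fredholm theory nor solvability on smooth approximating domains.
4. Green's formula shows that $D_t^{1/2}\mathcal Sf$ is a double layer potential. This replaces the separate singular integral theory for $D_t^{1/2}\Gamma$.

We use no lemma of [CRS] and no solvability theorem, elliptic or parabolic, even for constant coefficients. We also prove uniqueness and the surjectivity of $\mathcal S_b$, for which [CRS] refers to other papers.

Several ideas are borrowed. Transforming in time follows [FR, Sh, CRS], and absorbing errors by a large parameter goes back to [AV]. Smoothing $A$ off the boundary, and the elliptic form of our kernel comparison, appear in [KS]. Combining interior and exterior Rellich identities with a transmission parameter comes from [EFV]; see [HLM] for the heat equation.

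## 2. Standard tools

Besides textbook facts (Whitney extension, Paley–Wiener, Caccioppoli's inequality, density of $C_c^\infty(\mathbb R^n)$ in $H^1(\partial\Omega)$), we use four results.

**(T1) Gaussian bounds** [Ar]. For $t>0$, $\Gamma$ is symmetric in $X,Y$, $\int\Gamma\,dY=1$, and $0\le\Gamma\lesssim t^{-n/2}e^{-c|X-Y|^2/t}$.

**(T2) Interior Schauder estimate** [Li, Ch. IV]. Let $C_\rho=\{|X-X_0|<\rho,\ |t-t_0|<\rho^2\}$ with $\rho\le1$. If $(\partial_t+L+1)w=\operatorname{div}F$ weakly in $C_{2\rho}$, then
$$\rho^{-\alpha}\sup|\nabla w|+[\nabla w]_\alpha+\langle w\rangle\lesssim\rho^{-1-\alpha}\sup|w|+[F]_\alpha ,$$
with the left side taken on $C_\rho$ and the right side on $C_{2\rho}$. Here $[\cdot]_\alpha$ is the parabolic Hölder seminorm, and $\langle\cdot\rangle$ is the Hölder seminorm of order $(1+\alpha)/2$ in $t$.

**(T3) The Coifman–McIntosh–Meyer theorem.** For a constant matrix $A_0$, let $\Gamma_{A_0}(Z,t)$ be the corresponding Gaussian. Put
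$$\Theta(Y,Z)=\int_0^\infty\nabla\Gamma_{A(Y)}(Z,t)\,dt=\frac{-A(Y)^{-1}Z}{|\mathbb S^{n-1}|\,(\det A(Y))^{1/2}\,(A(Y)^{-1}Z\cdot Z)^{n/2}} .$$
The truncations $\int_{|P-Q|>\varepsilon}\Theta(Q,P-Q)g(Q)\,dQ$ are uniformly bounded on $L^2(\partial\Omega)$ and converge a.e. The nontangential limits of $\int\Theta(Q,X-Q)g(Q)\,dQ$ equal this principal value plus $\pm g\nu/(2m)$. This follows from [CMM] by expansion in spherical harmonics; see [HMT, §§3.4–3.5].

**(T4) Cotlar's inequality** [Ch, Ch. VI]. If an $L^2$-bounded operator on a space of homogeneous type has a standard Calderón–Zygmund kernel, then its maximal truncation is bounded on $L^2$.

We use Schur's test in the following form. A kernel on $\partial\Omega$ bounded by $r^{1-n}\omega(r)$, where $r=|P-Q|$, has operator norm $\lesssim\int_0^{\operatorname{diam}\Omega}\omega(r)\,dr/r$, provided $\omega$ varies by a bounded factor on dyadic intervals. To justify dominated convergence in cones we use
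$$|X-Q|\approx|X-P|+|P-Q|\qquad(X\in\gamma_\pm(P),\ Q\in\partial\Omega). \tag{2}$$

**Integration by parts.** Cover $\partial\Omega$ by cylinders in which $\Omega=\{x_n>\varphi_j(x')\}$. Integration along vertical segments gives, for small $\varepsilon$,
$$\int_{\Omega^\pm\cap\{\delta<\varepsilon\}}|w|\lesssim\varepsilon\int_{\partial\Omega}N^\pm(w1_{\delta<\varepsilon}). \tag{3}$$
Take a subordinate partition of unity $\chi_j$ near $\partial\Omega$, and a smooth decreasing $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The Lipschitz function
$$\eta_\varepsilon=1-\sum_j\chi_j\,\zeta\big((x_n-\varphi_j(x'))/\varepsilon\big)$$
has compact support in $\Omega$. Its gradient is $O(1/\varepsilon)$ and is supported where $\delta\approx\varepsilon$. Since $\nu\,dQ=(\nabla\varphi_j,-1)\,dx'$, dominated convergence gives
$$-\int_\Omega V\cdot\nabla\eta_\varepsilon\longrightarrow\int_{\partial\Omega}(V\cdot\nu)^+ \tag{4}$$
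whenever $N^+V\in L^1$ and $V(X)\cdot\nu(P)$ has nontangential limits. The same argument applies in $\Omega^-$, and with an additional integration in $t$. If also $V,\operatorname{div}V\in L^1(\Omega^\pm)$, we obtain the divergence theorem $\int_{\Omega^\pm}\operatorname{div}V=\pm\int_{\partial\Omega}(V\cdot\nu)^\pm$.

## 3. Kernel estimates

Put $W=e^{-t}\Gamma$, and let $H$ denote either $\nabla_XW$ or $-\nabla_YW$. Write $r=|X-Y|$ and $d=r+|t|^{1/2}$.

**Lemma 1.**

(a) *We have $W\lesssim d^{-n}$ and $|H|\lesssim d^{-n-1}$. If $X,Y$ move by at most $h\le d/10$ and $t$ by at most $h^2$, then $H$ changes by $O(h^\alpha d^{-n-1-\alpha})$. If only $t$ moves, $W$ changes by $O(h^{1+\alpha}d^{-n-1-\alpha})$.*

(b) *If $B$ is another symmetric matrix function satisfying (1), and $B(Y)=A(Y)$, then at $(X,Y,t)$*
$$|W_A-W_B|\lesssim d^{-n+\alpha},\qquad|\nabla_X(W_A-W_B)|\lesssim d^{-n-1+\alpha}.$$

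(c) *For both $A_0=A(X)$ and $A_0=A(Y)$, we have $H=\nabla\Gamma_{A_0}(X-Y,t)+O(d^{-n-1+\alpha})$.*

*Proof.* (a) By (T1), $W\lesssim d^{-n}e^{-cd}$. Apply (T2) about $(X,t)$ with $\rho=\min(1,d)/10$. For $d>1$ the exponential absorbs all powers of $d$, and increments with $h>\rho$ are controlled by the size bounds. This gives the claims for $W$, and the size and $(X,t)$-regularity of $\nabla_XW$. Symmetry gives the corresponding bounds for $\nabla_YW$. For regularity in the remaining variable, apply (T2) to $W(\cdot,Y,\cdot)-W(\cdot,Y',\cdot)$, which is now known to be $O(|Y-Y'|d^{-n-1}e^{-cd})$.

(b) Let $w=W_A-W_B$. Duhamel's formula reads
$$w(X,Y,t)=\iint\nabla_ZW_A(X,Z,t-s)\cdot(B-A)(Z)\nabla_ZW_B(Z,Y,s)\,dZ\,ds .$$
Since $|(B-A)(Z)|\lesssim|Z-Y|^\alpha$, this is dominated by the convolution of $d^{-n-1}$ and $d^{-n-1+\alpha}$ in homogeneous dimension $n+2$. The convolution converges because $n>\alpha$, and it is $O(d^{-n+\alpha})$ by scaling.

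Next, $(\partial_t+L+1)w=\operatorname{div}F$ with $F=(A-B)\nabla_XW_B$. On the cylinder used in (a), $[F]_\alpha\lesssim d^{-n-1}$. So (T2) gives the gradient bound for $d\le1$. For $d>1$ it follows from (a).

(c) For $H=\nabla_XW$ and $A_0=A(Y)$, use (b) with $B\equiv A(Y)$, together with $1-e^{-t}\le t^{\alpha/2}$. The Gaussian formula gives $|\nabla\Gamma_{A(X)}-\nabla\Gamma_{A(Y)}|\lesssim r^\alpha d^{-n-1}$. The remaining cases follow from this, the symmetry of $W$, and the oddness of $\nabla\Gamma_{A_0}$. ∎

Since $H$ vanishes for $t\le0$, part (a) also gives, for $t>0$,
$$|H|\lesssim t^{\alpha/2}d^{-n-1-\alpha},\qquad\text{and hence}\qquad\int_{\mathbb R^n}(t^{1/2}+r)\,|H|\,dY\lesssim1. \tag{5}$$

Write $\widehat\psi(z)=\int_0^\infty e^{-zt}\psi(t)\,dt$.

**Lemma 2.** *Let $\operatorname{Re}z\ge0$ and $k=|z|^{1/2}$, and let $B$ be as in Lemma 1(b). Then*
$$|\widehat H|\lesssim r^{1-n}\min\{1,(kr)^{-\alpha}\},\qquad k|\widehat W|\lesssim r^{1-n}\min\{kr,(kr)^{-\alpha}\}, \tag{6}$$
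$$|\widehat H-\Theta(Y,X-Y)|\lesssim(1+k^\alpha)\,r^{1-n+\alpha}, \tag{7}$$
$$|\nabla_X(\widehat W_A-\widehat W_B)|+k|\widehat W_A-\widehat W_B|\lesssim(1+kr)\,r^{1-n+\alpha}. \tag{8}$$

*Proof.* Integrate Lemma 1 in $t$, using $\int_0^\infty d^{-j}dt\approx r^{2-j}$ for $j>2$. For (7), also use $|e^{-zt}-1|\lesssim k^\alpha t^{\alpha/2}$. This gives everything except the decay in (6) for $kr\ge10$.

For that, note that if $\psi$ vanishes for $t<0$, the transform of $\psi-\psi(\cdot-k^{-2})$ is $(1-e^{-z/|z|})\widehat\psi(z)$. The factor is bounded away from zero, so $|\widehat\psi(z)|\lesssim\|\psi-\psi(\cdot-k^{-2})\|_{L^1}$. Now use Lemma 1(a) with $h=1/k$. ∎

## 4. Boundedness and jump relations

Let $\Sigma=\partial\Omega\times\mathbb R$. With the distance $d=|P-Q|+|t-s|^{1/2}$, its balls of radius $R$ have measure $\approx\min(R^{n+1},R^2)$. Thus $\Sigma$ is of homogeneous type, and $H$ is a standard kernel on it by Lemma 1(a). Put
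$$\mathcal Hf(X,t)=\int_\Sigma H(X,Q,t-s)f(Q,s)\,dQ\,ds.$$
For $X=P\in\partial\Omega$, let $U_\varepsilon f$ and $U'_\varepsilon f$ be this integral restricted to $|P-Q|>\varepsilon$ and to $t-s>\varepsilon^2$, respectively.

**Proposition 3.** *For $f\in L^2(\Sigma)$, the functions $N\mathcal Hf$ and $\sup_\varepsilon|U'_\varepsilon f|$ have $L^2$ norm $\lesssim\|f\|$. The limit $Uf=\lim U'_\varepsilon f$ exists a.e., and*
$$(\mathcal Hf)^\pm=\pm\frac{\nu}{2m}f+Uf .$$

*Proof. Uniform bounds.* Take the Fourier transform in $t$, with frequency $\tau$, and let $k=|\tau|^{1/2}$. Then $U_\varepsilon$ has kernel $\widehat H(P,Q,i\tau)1_{r>\varepsilon}$. By (6) and (7), this equals
$$\Theta(Q,P-Q)1_{\varepsilon<r\le1/k}+O\Big(r^{1-n}\big[r^\alpha+\min\{kr,(kr)^{-1}\}^\alpha\big]\Big).$$
By (T3), Schur's test and Plancherel's theorem, the $U_\varepsilon$ are uniformly bounded on $L^2(\Sigma)$.

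*Test functions.* Let $f=g(Q)\psi(s)$ with $g$ Lipschitz and $\psi\in C_c^\infty$. Such functions span a dense subspace. By Lemma 1(c) and $|\psi(t-s)-\psi(t)|\lesssim s^{\alpha/2}$,
$$\int H(X,Q,s)\psi(t-s)\,ds=\psi(t)\Theta(Q,X-Q)+O(|X-Q|^{1-n+\alpha}).$$
The error is continuous in $X\ne Q$. So (T3), (2) and dominated convergence show that $Uf=\lim U_\varepsilon f$ exists and that the jump formula holds.

The time truncations have the same limit. Indeed, in $(U'_\varepsilon-U_\varepsilon)f$ we may replace $Hf$ by $\nabla\Gamma_{A(P)}(P-Q,t-s)f(P,t)$, at a cost $O(\varepsilon^\alpha)$ by Lemma 1(c). What remains is
$$f(P,t)\,\varepsilon^{1-n}\!\int_{\partial\Omega}\Phi\Big(\frac{P-Q}\varepsilon\Big)dQ,\qquad\Phi(Z)=\int_0^\infty\nabla\Gamma_{A(P)}(Z,s)\,(1_{s>1}-1_{|Z|>1})\,ds.$$
The function $\Phi$ is odd, bounded, rapidly decreasing, and continuous off the unit sphere. At a Lebesgue point of $\nabla\varphi_j$, the rescaled integral tends to the integral of $\Phi$ over the tangent plane, which is zero.

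*Maximal bounds.* By Fatou's lemma, $U$ extends to a bounded operator, and its kernel off the diagonal is $H$. By (T4), its maximal truncation $U_*$ over the sets $d>\varepsilon$ is bounded.

Let $X\in\gamma_\pm(P)$ and $\varepsilon=|X-P|$. By (2) and Lemma 1(a), $H(X,Q,t-s)$ differs from $H(P,Q,t-s)1_{d>\varepsilon}$ by $O(\varepsilon^\alpha(\varepsilon+d)^{-n-1-\alpha})$. By (5), so does the kernel of $U'_\varepsilon$, for every $\varepsilon>0$. Hence
$$N\mathcal Hf+\sup_\varepsilon|U'_\varepsilon f|\lesssim U_*f+\mathcal Mf,$$
where $\mathcal M$ is the Hardy–Littlewood operator on $\Sigma$. The a.e. statements now extend to all $f$ by density. ∎

Apply Proposition 3 to $e^{-t}f$ and to the components of $e^{-t}fA\nu$. For $f\in L^2(\Sigma_T)$ we obtain
$$\|N\mathcal Df\|+\|N\nabla\mathcal Sf\|\lesssim\|f\|,\qquad(\mathcal Df)^\pm=(\mp\tfrac12+\mathcal K)f,\qquad(\partial_\nu\mathcal Sf)^\pm=(\pm\tfrac12+\mathcal K^*)f. \tag{9}$$
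The kernel $d^{-n}$ is integrable on $\Sigma_T$. So (2) and Lemma 1(a) also give $\|N\mathcal Sf\|\lesssim\|f\|$ and $(\mathcal Sf)^\pm=\mathcal S_bf$.

## 5. Invertibility for large $\lambda$

In this section $\|\cdot\|$ is the norm of $L^2(\partial\Omega)$, $\operatorname{Re}\lambda\ge2$, and $k=|\lambda|^{1/2}$. Constants do not depend on $\lambda$.

The kernel of $(\lambda+L)^{-1}$ is $G_\lambda=\widehat W(\lambda-1)$. Lemma 2 applies to it because $|\lambda-1|\approx|\lambda|$. Put
$$S_\lambda g(X)=\int_{\partial\Omega}G_\lambda(X,Q)g(Q)\,dQ,\qquad D_\lambda g(X)=\int_{\partial\Omega}\partial_{\nu(Q)}G_\lambda(X,Q)g(Q)\,dQ .$$

If $f=e^{(\lambda-1)t}1_{t<0}\,g$ and $H=\nabla_XW$, then $\mathcal Hf=e^{(\lambda-1)t}\nabla S_\lambda g$ for $t<0$. Proposition 3, together with (6) and Schur's test, therefore gives
$$\|N\nabla S_\lambda g\|+k\|S_\lambda g\|\lesssim\|g\|,\qquad(\nabla S_\lambda g)^+-(\nabla S_\lambda g)^-=g\nu/m. \tag{10}$$
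So the operators $J^\pm_\lambda g=(\partial_\nu S_\lambda g)^\pm$ are uniformly bounded, and $J_\lambda^+-J_\lambda^-=I$.

Let $u=S_\lambda g$. By (2) and (6), $Nu\in L^2$, both limits $u^\pm$ equal $u|_{\partial\Omega}$, and $|u|+|\nabla u|=O(|X|^{1-n})$ at infinity. Letting $\varepsilon\to0$ in $u(x',\varphi_j(x')+\varepsilon)$ shows that $u|_{\partial\Omega}\in H^1(\partial\Omega)$ and that $\nabla_{\tan}u$ is the tangential part of $(\nabla u)^\pm$. Since $(\lambda+L)u=0$ off $\partial\Omega$, the divergence theorem gives
$$\int_{\Omega^\pm}A\nabla u\cdot\nabla\bar u+\lambda|u|^2=\pm\int_{\partial\Omega}\bar u\,(\partial_\nu u)^\pm . \tag{11}$$

**Proposition 4.** *There is $\sigma\ge2$ such that, for $\operatorname{Re}\lambda>\sigma$, the operators $J_\lambda^\pm:L^2\to L^2$ and $S_\lambda:L^2\to H^1(\partial\Omega)$ are bijective, with*
$$\|g\|\lesssim\|J^\pm_\lambda g\|,\qquad\|g\|\lesssim\|\nabla_{\tan}S_\lambda g\|+k\|S_\lambda g\|. \tag{12}$$

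*Proof.* **Step 1: the Rellich identity.** Assume in this step that $A$ is smooth off $\partial\Omega$, with $|\nabla A|\lesssim\delta^{\alpha-1}$. We prove (12) and the invertibility of $J_\lambda^\pm$.

Normalize $\|g\|=1$, and put $u=S_\lambda g$ and $p^\pm=J_\lambda^\pm g$. By (10),
$$(\nabla u)^\pm=\xi+p^\pm\nu/m,\qquad A\xi\cdot\nu=0,$$
with the same $\xi$ on both sides, and $|\xi|\approx|\nabla_{\tan}u|$. The quantities $\|p^\pm\|$ and $b=\|\xi\|+k\|u\|$ are all $O(1)$.

Fix $\theta\in[0,1]$ and put
$$q=p^+-\theta p^-,\qquad E^\pm=\int_{\Omega^\pm}|\nabla u|^2+k^2|u|^2.$$
For $x,y\ge0$ we have $|x+\lambda y|\ge(x+k^2y)/\sqrt2$. Apply this to each identity (11), and to the interior identity plus $\theta$ times the exterior one. We get
$$kE^\pm\lesssim k\|u\|\le b,\qquad k(E^++\theta E^-)\lesssim k\|u\|\,\|q\|\lesssim\|q\|. \tag{13}$$

Choose a real vector field $\beta\in C_c^\infty(\mathbb R^n)$ with $\beta\cdot\nu\ge c>0$ on $\partial\Omega$. Integrating $\operatorname{div}(|u|^2\beta)$ over $\Omega^+$ gives
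$$k^2\|u\|^2\lesssim kE^+\lesssim\|q\|. \tag{14}$$

Now consider the Rellich field
$$V=(A\nabla u\cdot\nabla\bar u)\,\beta-2\operatorname{Re}\big[(\beta\cdot\nabla\bar u)A\nabla u\big].$$
Its boundary fluxes are
$$R^\pm=\int_{\partial\Omega}(V\cdot\nu)^\pm=\int_{\partial\Omega}(\beta\cdot\nu)\Big(A\xi\cdot\bar\xi-\frac{|p^\pm|^2}m\Big)-2\operatorname{Re}\big(p^\pm\,\beta\cdot\bar\xi\big).$$
By the symmetry of $A$, second derivatives enter $\operatorname{div}V$ only through $\operatorname{div}A\nabla u=\lambda u$. Hence
$$|\operatorname{div}V|\lesssim(1+\delta^{\alpha-1})|\nabla u|^2+k^2|u||\nabla u|.$$
Where $\delta\ge1/k$ we have $\delta^{\alpha-1}\le k$. Summing (3) over dyadic layers and using (10) gives $\int_{\delta<1/k}\delta^{\alpha-1}|\nabla u|^2\lesssim k^{-\alpha}$. Therefore
$$|R^\pm|\lesssim kE^\pm+k^{-\alpha}. \tag{15}$$

We use (15) twice. First, the formula for $R^\pm$ and (13) give $\|p^\pm\|^2\lesssim b+k^{-\alpha}$. Since $\|p^+-p^-\|=1$, it follows that $b\gtrsim1$ for large $k$. This is the second inequality in (12).

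Second,
$$R^+-\theta R^-=\int_{\partial\Omega}(\beta\cdot\nu)\Big((1-\theta)A\xi\cdot\bar\xi+\frac{\theta|p^-|^2-|p^+|^2}{m}\Big)-2\operatorname{Re}\big(q\,\beta\cdot\bar\xi\big),$$
and
$$\theta|p^-|^2-|p^+|^2\ge|\theta p^-|^2-|p^+|^2\ge-|q|\,(|p^+|+|p^-|).$$
So (13) and (15) give $(1-\theta)\|\xi\|^2\lesssim\|q\|+k^{-\alpha}$. Adding (14) and using $b\gtrsim1$, we obtain $1-\theta\lesssim\|q\|+k^{-\alpha}$. But $g=q-(1-\theta)p^-$, so
$$1\lesssim\|q\|+(1-\theta)\lesssim\|q\|+k^{-\alpha}.$$

Thus, for large $k$, the operators $J_\lambda^+-\theta J_\lambda^-$ are bounded below uniformly in $\lambda$ and $\theta\in[0,1]$. At $\theta=1$ the operator is the identity. By the method of continuity, $J_\lambda^+$ is invertible. Exchanging the two sides gives the same conclusion for $J_\lambda^-$.

**Step 2: general $A$.** Let $B$ be the Whitney extension of $A|_{\partial\Omega}$ [St, Ch. VI, §2.2]. It is $\alpha$-Hölder on $\mathbb R^n$ and smooth off $\partial\Omega$, with $|\nabla B|\lesssim\delta^{\alpha-1}$. Its values are convex combinations of values of $A$, so it is symmetric and elliptic. Hence Step 1 applies to $B$.

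Compare the boundary operators $(\nabla S_\lambda)^\pm$ and $kS_\lambda$ for $A$ with those for $B$. Since $A=B$ on $\partial\Omega$, (8) shows that the differences of the kernels are weakly singular. By (2), the differences of the operators are therefore given by absolutely convergent integrals. By (6) and (8), their kernels are
$$O\big(r^{1-n}\min\{r^\alpha(1+kr),(kr)^{-\alpha}\}\big).$$
Schur's test, with $x=kr$, bounds their norms by a constant times
$$\int_0^\infty\min\{k^{-\alpha}x^\alpha(1+x),\,x^{-\alpha}\}\,\frac{dx}x .$$
This tends to $0$ as $k\to\infty$, by dominated convergence. So (12) and the invertibility of $J^\pm_\lambda$ pass from $B$ to $A$ when $\sigma$ is large.

**Step 3: $S_\lambda$ is onto.** By (12), its range is closed in $H^1(\partial\Omega)$. It suffices to show that the range contains the trace of every $\phi\in C_c^\infty(\mathbb R^n)$.

Let $\phi_t=e^{-tL}\phi$ with $0<t\le1$. The function $F=(\lambda+L)\phi_t=e^{-tL/2}(\lambda+L)\phi_{t/2}$ lies in $L^2\cap L^\infty$ by (T1). Write
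$$\phi_t=v_++v_-,\qquad v_\pm=(\lambda+L)^{-1}(F1_{\Omega^\mp}).$$
Each $v_\pm$ lies in $H^1(\mathbb R^n)$ and solves $(\lambda+L)v_\pm=0$ in $\Omega^\pm$. By (T1) and (5), $v_\pm$ and $\nabla v_\pm$ are bounded and continuous.

Choose $g_\pm$ with $J_\lambda^\pm g_\pm=\partial_\nu v_\pm$. The energy identity (11), applied to $v_\pm-S_\lambda g_\pm$, shows that $v_\pm=S_\lambda g_\pm$ in $\Omega^\pm$. Hence $\phi_t=S_\lambda(g_++g_-)$ on $\partial\Omega$.

Finally, $\phi_t\to\phi$ uniformly as $t\to0$. By (5),
$$\nabla\phi_t(X)=\int\nabla_X\Gamma(X,Y,t)\,(\phi(Y)-\phi(X))\,dY$$
is bounded uniformly in $t\le1$. So $\phi_t\to\phi$ weakly in $H^1(\partial\Omega)$. A closed subspace is weakly closed, so $\phi$ is in the range. ∎

## 6. Invertibility on $\Sigma_T$ and existence

**Multipliers.** Let $M_\lambda$ be a bounded holomorphic family of operators on $L^2(\partial\Omega)$, defined for $\operatorname{Re}\lambda>\sigma$. By the Paley–Wiener theorem, $\widehat f\mapsto M_\lambda\widehat f$ defines a bounded operator on $e^{\sigma t}L^2(\partial\Omega\times(0,\infty))$. It commutes with forward translations, so its output on $(0,T)$ depends only on its input on $(0,T)$. It therefore acts on $L^2(\Sigma_T)$, with norm at most $e^{\sigma T}\sup\|M_\lambda\|$. We call $M_\lambda$ its *symbol*.

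Products of symbols correspond to compositions. In particular, the operator is invertible on $L^2(\Sigma_T)$ if $M_\lambda^{-1}$ exists and is uniformly bounded. Note also that $\widehat w=\sqrt\lambda\,\widehat v$ implies $I_{1/2}v=\int_0^tw$, that is, $w=D_t^{1/2}v$.

Let $f\in L^2(\Sigma_T)$, extended by zero. Fubini's theorem gives $\widehat{\mathcal Sf}=S_\lambda\widehat f$ and $\widehat{\mathcal Df}=D_\lambda\widehat f$. By Proposition 3 and dominated convergence, the Laplace transform commutes with the nontangential limits of $\nabla\mathcal Sf$. Thus
$$\pm\tfrac12+\mathcal K^*,\quad\mathcal S_b,\quad\nabla_{\tan}\mathcal S_b\qquad\text{have symbols}\qquad J_\lambda^\pm,\quad S_\lambda,\quad\nabla_{\tan}S_\lambda .$$
Taking $f=g(Q)1_{(0,T)}(t)$ shows that these symbols are holomorphic.

**The operators $\pm\frac12+\mathcal K^*$ and $\pm\frac12+\mathcal K$.** The first two are invertible by Proposition 4. Since $\Gamma$ is symmetric, the truncations of $\mathcal K$ are the adjoints of those of $\mathcal K^*$, conjugated by $t\mapsto T-t$. The truncations converge strongly by Proposition 3, so $\pm\frac12+\mathcal K$ are invertible too.

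**The operator $\mathcal S_b$.** Let $\Lambda=(\nabla_{\tan}^*\nabla_{\tan})^{1/2}$. This nonnegative self-adjoint operator has domain $H^1(\partial\Omega)$, and $\|\Lambda v\|=\|\nabla_{\tan}v\|$. Since $\operatorname{Re}\sqrt\lambda>0$, the map $\Lambda+\sqrt\lambda:H^1\to L^2$ is bijective and
$$\|(\Lambda+\sqrt\lambda)v\|\approx\|\nabla_{\tan}v\|+|\lambda|^{1/2}\|v\|.$$
By (10) and Proposition 4, the symbol $(\Lambda+\sqrt\lambda)S_\lambda$ is bounded and has a uniformly bounded inverse. The symbols $\Lambda S_\lambda$ and $\sqrt\lambda S_\lambda$ are separately bounded. Hence, on $\Sigma_T$,
$$\|f\|\lesssim\|(\Lambda+D_t^{1/2})\mathcal S_bf\|\lesssim\|\mathcal S_bf\|_{1,1/2}\lesssim\|f\|. \tag{16}$$

To identify the range, note that
$$v\in C^1([0,T];H^1(\partial\Omega)),\quad v(0)=0\quad\Longrightarrow\quad v\in H^{1,1/2}(\Sigma_T). \tag{17}$$
Indeed, approximate $\partial_tv$ in $L^2(0,T;H^1)$ by finite sums of products of functions in $C_c^\infty(0,T)$ and $C_c^\infty(\mathbb R^n)$. Then integrate in $t$ and use $D_t^{1/2}v=I_{1/2}\partial_tv$.

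If $f\in C_c^\infty((0,T);L^2(\partial\Omega))$, then (17) applies to $\mathcal S_bf$. By (16), $\mathcal S_b$ therefore maps $L^2(\Sigma_T)$ isomorphically onto a closed subspace of $H^{1,1/2}(\Sigma_T)$.

Conversely, let $\phi\in C_c^\infty(\mathbb R^{n+1})$ vanish for $t<0$. By Proposition 4, $S_\lambda^{-1}\widehat\phi(\lambda)$ is holomorphic and rapidly decreasing on $\operatorname{Re}\lambda>\sigma$. It is thus the transform of a function $f\in e^{\sigma t}L^2$, and $\mathcal S_bf=\phi$. Such $\phi$ are dense by definition, so $\mathcal S_b$ is onto.

**The half derivative.** Fix $X\in\Omega^\pm$. Both $S_\lambda g$ and $G_\lambda(X,\cdot)$ solve $(\lambda+L)u=0$ on the opposite side $\Omega^\mp$. Green's formula there gives
$$S_\lambda(J_\lambda^\mp g)(X)=D_\lambda\big(S_\lambda g|_{\partial\Omega}\big)(X).$$
Given $f\in L^2(\Sigma_T)$, define boundary functions $w_\pm$ by
$$\widehat w_\pm=\sqrt\lambda\,S_\lambda(J_\lambda^\mp)^{-1}\widehat f.$$
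This symbol is bounded, so $\|w_\pm\|\lesssim\|f\|$ on $\Sigma_T$. Green's formula with $g=(J_\lambda^\mp)^{-1}\widehat f$ says that $\sqrt\lambda\,S_\lambda\widehat f=D_\lambda\widehat w_\pm$ in $\Omega^\pm$. In other words,
$$D_t^{1/2}\mathcal Sf=\mathcal Dw_\pm\qquad\text{in }\Omega^\pm\times(0,T).$$
By (9), $\|ND_t^{1/2}\mathcal Sf\|\lesssim\|f\|$.

Layer potentials solve the equation off the lateral boundary and vanish for $t\le0$. Together with Section 4, this proves existence and all the estimates in (D), (N) and (R).

## 7. Uniqueness

We may assume that solutions are real.

**Neumann problem.** Suppose $N^+u,N^+\nabla u\in L^2$ and $(\partial_\nu u)^+=0$. Testing the equation with $\eta_\varepsilon u$ gives, for $t<T$,
$$\frac12\int_\Omega\eta_\varepsilon u(\cdot,t)^2\le-\int_0^t\!\!\int_\Omega u\,A\nabla u\cdot\nabla\eta_\varepsilon .$$
The right side tends to zero by (4). Hence $u=0$.

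**Dirichlet and regularity problems.** Suppose $N^+u\in L^2$ and $u^+=0$. Let $F\in C_c^\infty(\Omega\times(0,T))$ and put
$$v_0(t)=\int_0^\infty e^{-sL}F(t+s)\,ds.$$
Then $(-\partial_t+L)v_0=F$, and $v_0$ vanishes near $t=T$. By (5), $v_0$ is smooth in $t$ with values in $C^1(\overline\Omega)$. By (17), its time-reversed trace lies in $H^{1,1/2}(\Sigma_T)$.

Subtract from $v_0$ the time-reversed solution with the same trace, given by the existence part of (R). We obtain $v$ with
$$(-\partial_t+L)v=F,\qquad v(\cdot,T)=0,\qquad v^+=0,\qquad N^+\nabla v\in L^2.$$
On the short vertical segment above $P$ we then have $|v|\lesssim\delta\,N^+\nabla v(P,t)$.

Test the equation for $v$ with $\eta_\varepsilon u$, test the equation for $u$ with $\eta_\varepsilon v$, and subtract. Since $u$ vanishes at $t=0$ and $v$ vanishes at $t=T$,
$$\iint\eta_\varepsilon uF=\iint(uA\nabla v-vA\nabla u)\cdot\nabla\eta_\varepsilon .$$
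The right side is bounded by a constant times
$$\Big(\frac1\varepsilon\iint_{\delta\approx\varepsilon}u^2+\varepsilon^2|\nabla u|^2\Big)^{1/2}\Big(\frac1\varepsilon\iint_{\delta\approx\varepsilon}|\nabla v|^2+\varepsilon^{-2}v^2\Big)^{1/2}.$$
Integration along vertical segments bounds the second factor by $C\|N^+\nabla v\|$. For the first factor use Caccioppoli's inequality, which needs only a spatial cutoff because $u$ has zero initial value. With (3), it bounds the first factor by $C\|N^+(u1_{\delta<C\varepsilon})\|$. This tends to zero by dominated convergence.

Thus $\iint uF=0$ for every $F$, and $u=0$. The theorem is proved. ∎
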